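\documentclass[prr,twocolumn,floatfix,a4paper]{revtex4}
\usepackage{bm,amsmath,amssymb}
\usepackage{hyperref}

\begin{document}

\title{Optimal optomagnonic generation of entangled travelling fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Stokes and anti-Stokes scattering from a common magnon mode can entangle two travelling optical fields. We determine how much entanglement a given pump can produce in the presence of intrinsic optical loss and thermal magnon noise. For a given peak pump strength we find the exact optimum at every temperature. One resonator with suitable couplings and filters approaches it, and no passive optical network, pump modulation or control of the magnons can exceed it. For a given pump energy we find the exact high-temperature optimum, and the minimum energy to within a constant factor at all temperatures. Explicit pulses achieve both. At fixed repetition rate, they asymptotically double the logarithmic negativity of the best stationary protocol of equal mean power. For the device parameters and mean dissipated power of a recent proposal, the logarithmic negativity at 10~mK rises from at most 0.18 to 0.63 with stationary pumps and to 1.5 with pulses. In the same model, 10-ns pulses give 0.53 at room temperature.
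\end{abstract}

\maketitle

\section{Introduction}\label{I}

Entangled light underlies continuous-variable teleportation~\cite{Furusawa}, quantum networks~\cite{Kimble} and quantum-enhanced measurement~\cite{GLM}. Its usual source is parametric down-conversion~\cite{Ou}. Two fields can also be entangled by scattering from a common low-frequency oscillator, as has been shown with mechanical resonators~\cite{Barzanjeh,Chen}. Lu, Zhu, Zuo and Li~\cite{Lu,Review} recently proposed a magnonic source of this kind, based on Brillouin scattering between whispering gallery modes (WGMs) of an yttrium-iron-garnet (YIG) resonator~\cite{Osada,Zhang,Haigh}. They report stationary entanglement for filter durations above 5.5~$\mu$s, surviving up to 0.46~K (0.65~K) for a 10-$\mu$s (20-$\mu$s) filter. With their loss rates the logarithmic negativity $E_N$ cannot exceed $\ln(6/5)\simeq0.18$. Stronger pumping is restricted by heating.

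The same three-mode model has been studied in optomechanics~\cite{Tian,WCC,Yan}. The closest result is that of Wang, Chesi and Clerk~\cite{WCC}. They showed that intrinsic loss limits the output entanglement, and they optimized the external coupling for equal pumps, zero temperature and large cooperativity. At their optimum $e^{E_N}$ grows as the square root of the intracavity pump power. Pulsed pumps~\cite{Hofer,Kuzyk,Vostrosablin}, measurement-based and coherent feedback~\cite{Asjad,Harwood}, and magnon squeezing~\cite{Imara} have been proposed to improve the entanglement in this and related systems. These works assess particular protocols. Recent general bounds concern other quantities, namely intracavity squeezing~\cite{Massel} and the threshold at which entanglement first appears~\cite{LiMikiChen}.

Here we optimize over protocols. Let $\kappa_i$ be the intrinsic optical decay rate and $\gamma=\kappa_m(2N_m+1)$ the magnon decoherence rate. Let $G^2$ be the sum of the squared pump-enhanced couplings, and $W=\int G^2dt$. These measure the pump power and pump energy dissipated in the resonator. We show that reaching $E_N\ge E>0$ requires
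\begin{align}
\max_t G^2&\ge4\kappa_i\gamma\,e^{E}(e^{E}-1),\label{power}\\
W&\ge2\gamma\,(e^{E}-1).\label{energy}
\end{align}
This holds for any number of resonators in any passive optical network, whatever control is applied to the magnons. We then construct protocols that approach Eq.~\eqref{power} at every temperature and Eq.~\eqref{energy} at high temperature. For one resonator with a fixed fiber coupling and $E\ge2$, we also show that the least possible $W$ is of order $(\gamma+\kappa_iE)e^{E}$ at all temperatures. Up to a logarithm, the square-root law of stationary sources is thus replaced by a linear one, and this cannot be improved.

Section~\ref{II} describes the system and expresses the output noise in a form suited to designing pumps and filters. Section~\ref{III} derives the bounds, constructs the protocols and evaluates them for the parameters of Ref.~\cite{Lu}. Section~\ref{IV} concludes and discusses the scope of the results.

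\section{System and protocol}\label{II}

The resonator supports a magnon mode $m$ and two pairs of WGMs in triple resonance~\cite{Lu}. One pump produces anti-Stokes scattering into a transverse-magnetic WGM $a$. The other produces Stokes scattering into a transverse-electric WGM $b$. With the pumped WGMs treated classically, the interaction Hamiltonian is
\begin{equation}\label{H}
H/\hbar=i\left[G_a(t)\,a^\dagger m-G_b(t)\,b^\dagger m^\dagger\right]+{\rm H.c.}
\end{equation}
For constant couplings this is the Hamiltonian of Ref.~\cite{Lu}, up to the phase of $m$. We allow complex, time-dependent couplings, which also covers detunings, and define
\begin{equation}
G^2=|G_a|^2+|G_b|^2,\qquad W=\int G^2\,dt .
\end{equation}
If both processes have the bare coupling $g_0$, the resonator holds $G^2/g_0^2$ pump photons of frequency $\omega_p$ and dissipates the energy $2\kappa_i\hbar\omega_pW/g_0^2$. All comparisons below are made at equal dissipated pump power or energy.

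Our protocols use one fiber, with external decay rate $\kappa_e$, and separate the two outputs by polarization. We write
\begin{equation}
\kappa=\kappa_e+\kappa_i,\qquad k=\kappa_e-\kappa_i .
\end{equation}
The quantum Langevin equations (QLEs) read~\cite{Gardiner}
\begin{equation}\label{QLE}
\begin{aligned}
\dot a&=-\kappa a+G_am+\sqrt{2\kappa_e}\,a^{\rm in}+\sqrt{2\kappa_i}\,a^{\rm i},\\
\dot b&=-\kappa b-G_bm^\dagger+\sqrt{2\kappa_e}\,b^{\rm in}+\sqrt{2\kappa_i}\,b^{\rm i},\\
\dot m&=-\kappa_mm-G_a^*a-G_bb^\dagger+\sqrt{2\kappa_m}\,m^{\rm in}.
\end{aligned}
\end{equation}
The optical inputs are in vacuum. The input $m^{\rm in}$ is white thermal noise with occupation $N_m=(e^{\hbar\omega_m/k_BT}-1)^{-1}$. At $t=0$ the modes $a$ and $b$ are in vacuum and the magnon mode is in equilibrium with its bath. The output fields are $a^{\rm out}=\sqrt{2\kappa_e}\,a-a^{\rm in}$ and $b^{\rm out}=\sqrt{2\kappa_e}\,b-b^{\rm in}$.

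Two filters select output modes $A$ and $B$~\cite{Genes}. We collect the filter functions in $f=(f_a,f_b)$ and define
\begin{equation}
O=\int_0^\infty\!\left(f_aa^{\rm out}+f_bb^{{\rm out}\dagger}\right)dt=\|f_a\|A+\|f_b\|B^\dagger .
\end{equation}
Its noise relative to vacuum is
\begin{equation}
v=\frac{S}{\mathcal N},\quad S=\langle OO^\dagger+O^\dagger O\rangle,\quad \mathcal N=\int_0^\infty|f|^2dt .
\end{equation}
For a Gaussian state, $E_N=\max(0,-\ln\nu)$~\cite{Vidal}. Here $\nu$ is the smallest symplectic eigenvalue of the partially transposed covariance matrix $\tilde V$ of $A$ and $B$, in units where the vacuum has the identity matrix. We use two inequalities,
\begin{equation}\label{sandwich}
\min_X{\rm Var}\,X\le\nu\le v ,
\end{equation}
where $X=c_AA+c_BB+{\rm H.c.}$ with $|c_A|^2+|c_B|^2=1$. The first holds because partial transposition preserves the ordinary eigenvalues of the covariance matrix, and no symplectic eigenvalue lies below the smallest ordinary one. For the second, partial transposition turns $O/\sqrt{\mathcal N}$ into a canonical annihilation operator. Since $\tilde V/\nu$ obeys the uncertainty relation, $v/\nu\ge1$.

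To compute $v$, let $\alpha$, $\beta$ and $\mu$ be the solution, vanishing as $t\to\infty$, of the adjoint equations
\begin{equation}\label{adj}
\begin{aligned}
\dot\alpha&=\kappa\alpha+G_a^*\mu-\sqrt{2\kappa_e}\,f_a,\\
\dot\beta&=\kappa\beta+G_b\mu-\sqrt{2\kappa_e}\,f_b,\\
\dot\mu&=\kappa_m\mu-G_a\alpha+G_b^*\beta .
\end{aligned}
\end{equation}
Differentiating $Z=\alpha a+\beta b^\dagger+\mu m$ with the QLEs and integrating over time gives
\begin{multline}
O=Z(0)+\int_0^\infty\!\Big[r_aa^{\rm in}+r_bb^{{\rm in}\dagger}+\sqrt{2\kappa_m}\,\mu m^{\rm in}\\
+\sqrt{2\kappa_i}\,\big(\alpha a^{\rm i}+\beta b^{{\rm i}\dagger}\big)\Big]dt ,
\end{multline}
where $r=(r_a,r_b)=\sqrt{2\kappa_e}\,(\alpha,\beta)-f$, that is,
\begin{equation}\label{r}
r_a=\frac{\dot\alpha+k\alpha-G_a^*\mu}{\sqrt{2\kappa_e}},\qquad
r_b=\frac{\dot\beta+k\beta-G_b\mu}{\sqrt{2\kappa_e}} .
\end{equation}
The noise sources are independent. With $\rho=|\alpha|^2+|\beta|^2$ we therefore have
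\begin{multline}\label{S}
S=\rho(0)+(2N_m+1)|\mu(0)|^2\\
+\int_0^\infty\!\left(|r|^2+2\kappa_i\rho+2\gamma|\mu|^2\right)dt .
\end{multline}
Equations~\eqref{adj} also give the balance relation
\begin{multline}\label{balance}
\frac{d}{dt}\left(\rho+|\mu|^2\right)=|r|^2-|f|^2+2\kappa_i\rho\\
+2\kappa_m|\mu|^2+4\,{\rm Re}(G_b\beta^*\mu).
\end{multline}

Since $\langle O^2\rangle=0$, each ${\rm Var}\,X$ in Eq.~\eqref{sandwich} equals $v$ for some $f$. A lower bound on $v$ valid for all $f$ thus bounds $\nu$ as well. For example, the Cauchy--Schwarz inequality gives $|f|^2\le(\kappa/\kappa_i)(|r|^2+2\kappa_i\rho)$, so that
\begin{equation}\label{escape}
E_N\le\ln(\kappa/\kappa_i).
\end{equation}
This is the loss limit of Ref.~\cite{WCC}. In Ref.~\cite{Lu} five sixths of each linewidth go uncollected, which gives the value $\ln(6/5)$ quoted above.

We design protocols by reading Eqs.~\eqref{adj} backwards. We choose $\alpha$, $\beta$ and $\mu$ to satisfy the third equation and make $S$ small, and the first two equations then give the filters. All our choices have $\mu(0)=0$, so the initial thermal magnons do not contribute to $S$.

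\section{Results}\label{III}

\emph{Limits for any protocol.} We derive Eqs.~\eqref{power} and \eqref{energy} for a much larger class of systems than Eq.~\eqref{QLE}.

There may be any finite number of magnon modes $m_j$, each with the thermal bath specified above. Each may scatter into any number of WGMs. Every such WGM has intrinsic decay rate $\kappa_i$ and takes part in one process of the form in Eq.~\eqref{H}. Let $G_j^2$ be the sum of the squared couplings of $m_j$, and set $G^2(t)=\max_jG_j^2(t)$. This is at most the total over all resonators.

The WGMs may be embedded in any passive linear network with vacuum inputs, including cascades, coherent feedback loops, lossless auxiliary cavities and switches. The vector $c$ of all optical modes starts in vacuum and obeys~\cite{Combes}
\begin{equation}\label{network}
\begin{aligned}
\dot c&=-\left(iM+\tfrac12K^\dagger K+\kappa_iP\right)c+s+K^\dagger c^{\rm in}+\sqrt{2\kappa_i}\,Pc^{\rm i},\\
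c^{\rm out}&=Kc-c^{\rm in}.
\end{aligned}
\end{equation}
Here $M(t)=M^\dagger(t)$ and $K(t)$ are arbitrary matrices, $P$ projects onto the WGMs, and $s$ contains the magnon terms of Eq.~\eqref{QLE}. The network, pumps and filters are fixed in advance.

The magnons may have any additional Hamiltonian, linear or not. They may interact with auxiliary systems such as microwave cavities, phonons or qubits. Light leaving through ports other than those of $A$ and $B$ may be detected and used for feedback on the magnons, the detectors being counted as auxiliary systems. The initial state of the magnons and auxiliary systems is arbitrary, but independent of the light and the inputs.

Let $F(t)\ge1$ be any nondecreasing function with
\begin{equation}\label{riccati}
\dot F+2\kappa_iF(F-1)\ge\frac{G^2(t)}{2\gamma}.
\end{equation}
We claim that every output quadrature $X=\int_0^{t_f}\phi^\dagger c^{\rm out}dt+{\rm H.c.}$ of the ports of $A$ and $B$, with $\int_0^{t_f}|\phi|^2dt=1$, satisfies
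\begin{equation}\label{CR}
{\rm Var}\,X\ge1/F(t_f).
\end{equation}

The proof uses a displacement of the inputs that shifts $X$ and leaves the magnons unaffected. Let $x(t)$ solve
\begin{equation}\label{x}
\dot x=-\left(iM+\tfrac12K^\dagger K+\kappa_iP\right)x+K^\dagger y+2\kappa_iFPx,
\end{equation}
with $y=Kx-\phi$ and $x(t_f)=0$. For real $\theta$, make the displacements
\begin{equation}\label{shift}
\begin{aligned}
c(0)&\to c(0)+\theta x(0),& c^{\rm in}&\to c^{\rm in}+\theta y,\\
c^{\rm i}&\to c^{\rm i}+\theta\sqrt{2\kappa_i}\,FPx,& m_j^{\rm in}&\to m_j^{\rm in}+\theta z_j .
\end{aligned}
\end{equation}
Here $\sqrt{2\kappa_m}\,z_j=\sum_aG_a^*x_a+\sum_bG_bx_b^*$, summed over the WGMs coupled to $m_j$.

In the QLE of any magnon operator, the WGMs and the bath enter only through $\sqrt{2\kappa_m}\,m_j^{\rm in}-\sum_aG_a^*a-\sum_bG_bb^\dagger$ and its adjoint. This combination is unchanged if $c\to c+\theta x$. The displaced problem is therefore solved by $c\to c+\theta x$ and $c^{\rm out}\to c^{\rm out}+\theta\phi$, with all magnon and auxiliary operators unchanged. The detected ports are also unchanged, because $\phi$ vanishes there. Hence $d\langle X\rangle/d\theta=2$.

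A thermal state $\varrho$ of a mode $o$ with occupation $n\ge0$ satisfies $[o^\dagger-o,\varrho]=\{o+o^\dagger,\varrho\}/(2n+1)$. Applying this to each displaced mode gives $d\langle X\rangle/d\theta=\langle\{X,\Lambda\}\rangle$ at $\theta=0$, where
\begin{multline}
\Lambda=x^\dagger(0)c(0)+\int_0^{t_f}\!\Big[y^\dagger c^{\rm in}+\sqrt{2\kappa_i}\,Fx^\dagger Pc^{\rm i}\\
+\sum_j\frac{z_j^*m_j^{\rm in}}{2N_m+1}\Big]dt+{\rm H.c.}
\end{multline}
As $\langle\Lambda\rangle=0$, the Cauchy--Schwarz inequality yields ${\rm Var}\,X\ge1/\langle\Lambda^2\rangle$. Moreover $\sum_j|z_j|^2\le G^2|Px|^2/(2\kappa_m)$, so
\begin{equation}\label{J}
\langle\Lambda^2\rangle\le|x(0)|^2+\!\int_0^{t_f}\!\Big[|y|^2+\Big(2\kappa_iF^2+\frac{G^2}{2\gamma}\Big)|Px|^2\Big]dt .
\end{equation}
To bound the integral, put $w(t)=|x(t)|^2+\int_0^t|\phi|^2dt'$. Then $w\ge|Px|^2$ and $w(t_f)=1$, and Eq.~\eqref{x} gives $\dot w=|y|^2+2\kappa_i(2F-1)|Px|^2$. Since $F\ge1$ and $\dot F\ge0$,
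\begin{equation}
\frac{d(Fw)}{dt}\ge|y|^2+\left[\dot F+2\kappa_iF(2F-1)\right]|Px|^2 .
\end{equation}
By Eq.~\eqref{riccati}, the right side is at least the integrand in Eq.~\eqref{J}. Thus $\langle\Lambda^2\rangle\le F(t_f)-[F(0)-1]|x(0)|^2\le F(t_f)$, which proves Eq.~\eqref{CR}.

The inequality ${\rm Var}\,X\ge1/\langle\Lambda^2\rangle$ is the quantum Cram\'er--Rao bound~\cite{Helstrom}. Optimizing the part of a signal assigned to the environment is an idea from noisy metrology~\cite{Escher}, and displacement sensitivity is a known resource measure under passive optics~\cite{Yadin}. The step specific to our problem is the displacement~\eqref{shift}, which removes the magnon dynamics altogether.

Two solutions of Eq.~\eqref{riccati} are $F=1+\int_0^tG^2dt'/(2\gamma)$ and the constant $F=(1+R)/2$, where
\begin{equation}
R=\sqrt{1+\frac{\max_tG^2}{\kappa_i\gamma}} .
\end{equation}
With Eq.~\eqref{sandwich} they give, for Gaussian outputs,
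\begin{equation}\label{bounds}
E_N\le\ln\frac{1+R}{2},\qquad E_N\le\ln\Big(1+\frac{W}{2\gamma}\Big).
\end{equation}
These are Eqs.~\eqref{power} and \eqref{energy}. The first does not depend on how long the pumps have been on, so it covers steady states. For non-Gaussian outputs, Eq.~\eqref{CR} still limits all one- and two-mode squeezing.

\emph{Optimal couplings and filters at given pump strength.} We return to the single resonator of Sec.~\ref{II}. For a constant $G$, choose
\begin{equation}\label{opt}
\kappa_e=R\kappa_i,\qquad G_a^2=\frac{G^2+\kappa_mk}{2},\qquad G_b^2=\frac{G^2-\kappa_mk}{2},
\end{equation}
with real couplings. This is possible because $G^2=\gamma k(R+1)>\kappa_mk$. The system is stable, since the characteristic polynomial of the QLEs for $(a,b^\dagger,m)$ is $(p+\kappa)[(p+\kappa)(p+\kappa_m)+G_a^2-G_b^2]$.

Take $\mu=\sin^2(\pi t/\tau)$ for $0\le t\le\tau$ and zero otherwise, and
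\begin{equation}
\alpha=G_a\Big(\frac{\mu}{k}-\frac{\dot\mu}{G^2}\Big),\qquad
\beta=G_b\Big(\frac{\mu}{k}+\frac{\dot\mu}{G^2}\Big).
\end{equation}
The third of Eqs.~\eqref{adj} holds by Eq.~\eqref{opt}. The other two give filters of duration $\tau$,
\begin{equation}
f_a=\frac{\kappa\alpha-\dot\alpha+G_a\mu}{\sqrt{2\kappa_e}},\qquad
f_b=\frac{\kappa\beta-\dot\beta+G_b\mu}{\sqrt{2\kappa_e}},
\end{equation}
and Eq.~\eqref{r} becomes
\begin{equation}
r_{a,b}=\frac{G_{a,b}}{\sqrt{2\kappa_e}}\Big[\Big(\frac1k\mp\frac{k}{G^2}\Big)\dot\mu\mp\frac{\ddot\mu}{G^2}\Big].
\end{equation}
The products $\mu\dot\mu$ and $\dot\mu\ddot\mu$ integrate to zero. Equation~\eqref{S} and the integral of Eq.~\eqref{balance} then give
\begin{equation}
\begin{aligned}
S&=\Big(\frac{2\kappa_iG^2}{k^2}+2\gamma\Big)\int\mu^2dt+\delta,\\
\mathcal N&=\frac{2\kappa_eG^2}{k^2}\int\mu^2dt+\delta,
\end{aligned}
\end{equation}
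with $\delta=\int(|r|^2+2\kappa_i\dot\mu^2/G^2)dt$. The ratio of the first terms is
\begin{equation}
\frac{\kappa_i}{\kappa_e}+\frac{\gamma k^2}{\kappa_eG^2}=\frac1R+\frac{R-1}{R(R+1)}=\frac{2}{1+R}.
\end{equation}
Let $\epsilon$ be $\delta$ divided by the first term of $\mathcal N$, and let $\Omega=2\pi/\tau$. We have $\int\dot\mu^2=(\Omega^2/3)\int\mu^2$ and $\int\ddot\mu^2=(\Omega^4/3)\int\mu^2$. Bounding $|1/k-k/G^2|$ by $1/k+k/G^2$, we obtain
\begin{equation}\label{flat}
\begin{aligned}
E_N&\ge\ln\frac{1+\epsilon}{2/(1+R)+\epsilon},\\
\epsilon&\le\frac{\Omega^2\left[(G^2+k^2)^2+k^2(4\kappa_i\kappa_e+\Omega^2)\right]}{12\kappa_e^2G^4}.
\end{aligned}
\end{equation}

The gap to the first bound in Eq.~\eqref{bounds} closes as $\tau^{-2}$. The supremum of $E_N$ over all Gaussian protocols in the class above, at peak strength $G$, is therefore exactly
\begin{equation}\label{exact}
E_N^{\rm max}=\ln\frac{1+\sqrt{1+G^2/[\kappa_i\kappa_m(2N_m+1)]}}{2}.
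\end{equation}
For $N_m=0$ and large $G$, its leading term $\frac12\ln[G^2/(4\kappa_i\kappa_m)]$ agrees with the equal-pump result of Ref.~\cite{WCC}.

The lower bound~\eqref{flat} is positive for every $\tau$ and $T$, so this protocol has no threshold in filter duration or temperature. In addition, $\alpha$, $\beta$ and $\mu$ vanish at both ends of the filter window. The same bound therefore holds for stationary pumps and for flat pulses of length $\tau$.

\emph{Shaped pumps.} Define $W_{\rm min}(E)$ as the infimum of $W$ for which the resonator of Sec.~\ref{II} reaches $E_N\ge E$. The infimum is over all pump pulses, all filters and the constant $\kappa_e$. We show that
\begin{equation}\label{hot}
\lim_{T\to\infty}\frac{W_{\rm min}(E)}{\gamma}=2\,(e^E-1)
\end{equation}
for any fixed $E>0$, $\kappa_i$ and $\kappa_m$. We also show that, for $E\ge2$ and all parameter values,
\begin{equation}\label{order}
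\frac1{22}\le\frac{W_{\rm min}(E)}{(\gamma+\kappa_iE)\,e^E}\le400 .
\end{equation}

The pulses are chosen to make $r=0$ at all times, so that vacuum noise entering through the fiber drops out of $O$. This is a two-process analog of the dynamical impedance matching used in photon storage~\cite{Fleischhauer,Gorshkov}. Take $k>0$ and choose continuous real functions $\beta$ and $\mu$ with $\mu(0)=0$. After the pulse, let $\mu=0$ and $\beta\propto e^{-kt}$. Let $D$ solve
\begin{equation}\label{D}
\dot D=-2kD+2(k+\kappa_m)\mu^2,
\end{equation}
and suppose that $\alpha^2\equiv D+\beta^2-\mu^2$ is positive. The pumps are then defined by
\begin{equation}\label{pumps}
G_b=\frac{\dot\beta+k\beta}{\mu},\qquad G_a=\frac{\kappa_m\mu-\dot\mu+G_b\beta}{\alpha},
\end{equation}
with $G_b=0$ wherever $\beta$ decays freely. Differentiating $\alpha^2$ gives
\begin{equation}\label{alpha}
\frac{d\alpha^2}{dt}=-2k\alpha^2+2\mu\left(\kappa_m\mu-\dot\mu+G_b\beta\right),
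\end{equation}
or $\dot\alpha=-k\alpha+G_a\mu$. Equations~\eqref{adj} thus hold with the filters $f=\sqrt{2\kappa_e}\,(\alpha,\beta)$, and $r=0$.

If $D(t')\ge0$ at some time $t'$, integrating Eq.~\eqref{D} gives $2k\int_{t'}^\infty(\alpha^2-\beta^2)dt=D(t')+2\kappa_m\int_{t'}^\infty\mu^2dt\ge0$. Since $\mathcal N=2\kappa_e\int\rho\,dt$, Eq.~\eqref{S} yields
\begin{equation}\label{matched}
v\le\frac{\kappa_i}{\kappa_e}+\frac{\rho(0)+2\gamma\int\mu^2dt}{4\kappa_e\int_{t'}^\infty\beta^2dt}.
\end{equation}
The couplings below have jumps. These can be smoothed with arbitrarily small changes in $W$ and $E_N$, which depend continuously on the couplings in the $L^2$ norm.

\emph{High temperature.} The first pulse has three steps. Let $\mu$ rise linearly from 0 to 1 in a time $t_0\le1/\kappa_m$, stay at 1 for a time $t_1$, and fall linearly to 0 in a time $t_0$. Set $G_b=G_0>0$ on the plateau and $G_b=0$ elsewhere. If $\beta=\beta_1>0$ at the start of the plateau, its value at the end is
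\begin{equation}
\beta_2=\beta_1e^{-kt_1}+\frac{G_0}{k}\left(1-e^{-kt_1}\right).
\end{equation}
Integrating the equations for $\beta$ and $\beta^2$ gives
\begin{equation}
\Sigma\equiv2k\!\int_{t_0}^\infty\!\!\beta^2dt=\beta_1^2+\frac{2G_0}{k}\left(G_0t_1+\beta_1-\beta_2\right),
\end{equation}
and the free decay after the plateau alone shows that $\Sigma\ge\beta_2^2$.

On the plateau we take the constant solution $D=1+\kappa_m/k$, so that $\alpha^2=\beta^2+\kappa_m/k$. The Cauchy--Schwarz inequality in Eq.~\eqref{pumps} then gives $G_a^2\le G_0^2+\kappa_mk$. On the first ramp, the last term of Eq.~\eqref{alpha} lies between $-2\mu\dot\mu$ and 0. Integrating backwards gives $\alpha^2\ge\beta_1^2$ there, and $\alpha^2(0)\le e^{2kt_0}(\beta_1^2+\kappa_m/k+1)$. On the second ramp that term is nonnegative, so $\alpha^2\ge\beta_2^2e^{-2kt_0}$. Inserting these estimates in Eqs.~\eqref{pumps} and \eqref{matched}, we find
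\begin{equation}\label{three}
\begin{aligned}
W&\le(2G_0^2+\kappa_mk)t_1+\frac{1}{t_0\beta_1^2}+\frac{(1+\kappa_mt_0)^2e^{2kt_0}}{t_0\beta_2^2},\\
v&\le\frac{\kappa_i}{\kappa_e}+\frac{k}{2\kappa_e\Sigma}\Big[e^{2kt_0}\Big(2\beta_1^2+1+\frac{\kappa_m}{k}\Big)\\
&\hspace{3.2cm}+2\gamma\Big(t_1+\frac{2t_0}{3}\Big)\Big].
\end{aligned}
\end{equation}

Now fix $u>0$, put $\lambda=(\gamma/\kappa_i)^{1/3}$, and choose
\begin{equation}
\begin{gathered}
k=\lambda\kappa_i,\qquad t_0=1/\gamma,\qquad t_1=\lambda/\gamma,\\
G_0^2=u\gamma/t_1,\qquad \beta_1^2=\lambda/u .
\end{gathered}
\end{equation}
Then $G_0t_1=u\beta_1$, $\gamma t_1=u\beta_1^2$ and $kt_1=t_0/t_1=1/\lambda$. As $T\to\infty$ we have $\lambda\to\infty$ and $\beta_2/\beta_1\to1+u$, and the ramps contribute only $O(\gamma/\lambda)$ to $W$. Equation~\eqref{three} becomes
\begin{equation}
\frac W\gamma\le2u+o(1),\qquad v\le\frac{1}{1+u}+o(1).
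\end{equation}
Any $u>e^E-1$ therefore gives $E_N\ge E$ at high enough temperature. Together with Eq.~\eqref{energy}, this proves Eq.~\eqref{hot}.

\emph{Arbitrary temperature.} For the upper bound in Eq.~\eqref{order} we insert a step of exponential amplification. Set
\begin{equation}\label{choice}
k=3\kappa_ie^E+\kappa_m,\quad \ell=2+\frac E2,\quad h^2=1+\frac{3\gamma e^E}{2k},
\end{equation}
and $D(0)=0$. The pulse has four steps.
\begin{enumerate}
\item For a time $1/k$, $\mu=kt$ and $\beta=2e^{1-kt}$. Here $G_b=0$.
\item For a time $\ell/k$, $\mu=e^{kt-1}$ and $\beta=2\mu$. Here $G_b=4k$.
\item For a time $1/k$, $\mu=e^\ell$ and $\beta$ rises linearly from $2e^\ell$ to $2he^\ell$. Here $0\le G_b\le4hk$.
\item For a time $1/k$, $\mu$ falls linearly to zero and $\beta$ decays freely. Here $G_b=0$.
\end{enumerate}
Throughout, $D\ge0$ and $0\le\mu\le\beta/2$, so $\alpha^2\ge3\beta^2/4$. Also $|\dot\mu|\le ek\beta/2$ and $\kappa_m\le k$, so $|\kappa_m\mu-\dot\mu|\le2k\beta$. Equation~\eqref{pumps} gives $G_a^2\le\frac43(G_b+2k)^2$. Summing over the steps and using $E\ge2$,
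\begin{equation}
W\le64k\left(\ell+h^2+\tfrac16\right)\le\tfrac{400}{3}kE+96\gamma e^E .
\end{equation}
Since $\kappa_mE\le\gamma e^E$, this is at most $400(\gamma+\kappa_iE)e^E$.

For the noise, $\rho(0)=8e^2$ and $\int\mu^2dt\le2e^{2\ell}/k$. With $t'$ at the end of step 3, the denominator in Eq.~\eqref{matched} is at least $8h^2e^{2\ell}$. Hence
\begin{equation}
v\le\frac{\kappa_i}{k}+e^{2-2\ell}+\frac{\gamma}{2kh^2}.
\end{equation}
By Eq.~\eqref{choice} each term is at most $e^{-E}/3$, so $E_N\ge E$.

For the lower bound in Eq.~\eqref{order}, take arbitrary pumps and filters and define $U=\rho+|\mu|^2+\frac12\int_0^t|f|^2dt'$. Because $\sqrt{2\kappa_e}\,\beta=f_b+r_b$,
\begin{equation}
4|G_b\beta\mu|\le\frac{8G^2}{\kappa_e}|\mu|^2+\frac{\kappa_e}{2}|\beta|^2\le\frac{8G^2}{\kappa_e}U+\frac{|f|^2+|r|^2}{2}.
\end{equation}
Equation~\eqref{balance} then gives
\begin{equation}
\dot U\le\frac{8G^2}{\kappa_e}U+\frac32\left(|r|^2+2\kappa_i\rho+2\gamma|\mu|^2\right).
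\end{equation}
Gr\"onwall's inequality and Eq.~\eqref{S} yield $\mathcal N/2=U(\infty)\le\frac32Se^{8W/\kappa_e}$. Thus $E_N\le\ln3+8W/\kappa_e$. On the other hand, Eq.~\eqref{escape} requires $\kappa_e\ge\kappa_i(e^E-1)$. For $E\ge2$, reaching $E_N\ge E$ therefore needs
\begin{equation}
W\ge\frac{\kappa_i}{8}(e^E-1)(E-\ln3)\ge\frac{\kappa_iEe^E}{21}.
\end{equation}
Equation~\eqref{energy} gives $W\ge\gamma e^E$ in the same range. Hence $(\gamma+\kappa_iE)e^E\le22W$, which completes the proof of Eq.~\eqref{order}.

To compare with stationary sources, suppose that one pair of modes is needed in each period $\tau_r$, and that the mean dissipated power, proportional to $W/\tau_r$, is given. By Eq.~\eqref{exact}, every stationary protocol has $E_N\le\frac12\ln(W/\kappa_i)+O(1)$ at large $W$. By Eq.~\eqref{order}, the optimum with pulses is
\begin{equation}
E_N=\ln\frac{W}{\kappa_i}-\ln\ln\frac{W}{\kappa_i}+O(1),
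\end{equation}
which is asymptotically twice as large.

\emph{Values for a YIG microdisk.} We use the parameters of Ref.~\cite{Lu}: $\omega_m/2\pi=10$~GHz, $\kappa_m/2\pi=0.5$~MHz and $\kappa_i/2\pi=60$~MHz. Then $\gamma/2\pi=0.5$, 8.34 and 625~MHz at 10~mK, 4~K and 300~K. That work takes $G_a/2\pi=G_b/2\pi=10$~MHz and a 10-$\mu$s filter, which amounts to $W=209\kappa_i$ per pair. We keep this budget and produce one pair every 10~$\mu$s.

Table~\ref{tab} lists the resulting lower bounds on $E_N$. The first six rows are evaluations of Eqs.~\eqref{opt} and \eqref{flat}. The last row is Eq.~\eqref{three} with $k=5\kappa_i$, $G_0=4.1k$, $t_1=1/k$, $t_0=0.15/k$ and $\beta_1=1$. These values give $\beta_2=2.96$, $\Sigma=18.55$, $W\le207\kappa_i$ and $v\le0.361$.

\begin{table}[t]
\caption{Entanglement guaranteed by the closed-form bounds, with no more dissipated pump energy per pair than in Ref.~\cite{Lu}. The protocol of that work has $E_N\le\ln(6/5)\simeq0.18$, and its entanglement is reported to vanish above 0.46~K for this filter duration.}\label{tab}
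\begin{ruledtabular}
\begin{tabular}{llcccc}
$T$ & Pump & Duration & $G/2\pi$ & $\kappa_e/2\pi$ & $E_N\ge$\\
 & & & (MHz) & (MHz) & \\
\hline
10 mK & stationary & 10 $\mu$s & 14.1 & 166 & 0.63\\
10 mK & flat pulse & 1 $\mu$s & 44.7 & 494 & 1.51\\
4 K & stationary & 10 $\mu$s & 14.1 & 71 & 0.087\\
4 K & flat pulse & 100 ns & 141 & 384 & 1.29\\
300 K & stationary & 10 $\mu$s & 14.1 & 60.16 & 0.0013\\
300 K & flat pulse & 10 ns & 447 & 151 & 0.53\\
300 K & three steps & 0.69 ns & $\le2000$ & 360 & 1.01\\
\end{tabular}
\end{ruledtabular}
\end{table}

The stationary rows lie within $10^{-3}$ of the optimum~\eqref{exact}. Each pulsed row therefore exceeds what any stationary protocol can produce at that temperature and mean power. At 300~K, Eq.~\eqref{bounds} limits all protocols with this energy budget to $E_N\le2.41$.

\section{Conclusions and Discussions}\label{IV}

We have found the largest entanglement of two travelling modes that magnon-induced Brillouin scattering can produce at a given peak pump strength, Eq.~\eqref{exact}. One overcoupled resonator with slightly unequal pumps approaches it. Cascades, passive feedback, magnon squeezing and auxiliary systems cannot raise it. At a given pump energy, shaped pulses reach the corresponding general limit at high temperature, Eq.~\eqref{hot}. At all temperatures they need, to within a constant factor, the least energy possible for one resonator with a fixed coupling, Eq.~\eqref{order}. The derivations use only the interaction~\eqref{H} and the baths, so they also apply to resolved-sideband optomechanical sources.

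The constants in Eq.~\eqref{order} are not optimized, and the exact minimum energy at finite temperature remains open. The bounds concern one pair of modes. A stationary output can be divided into many short pairs, so the advantage of pulses lies in the strength of each pair, and we make no claim about the total entanglement rate. Squeezed optical inputs, adaptive optical networks and heralded distillation are outside the class considered.

As in Ref.~\cite{Lu}, the model assumes undepleted pumps and Markovian baths at a fixed temperature, and it omits optical nonlinearities and detection loss. These assumptions are most demanding at room temperature. For $g_0/2\pi=1$~kHz and telecom-band pumps, the mean dissipated power in Table~\ref{tab} is about 19~mW, but the peak in the 10-ns pulse is about 19~W. The couplings in the last row reach one fifth of $\omega_m$. The room-temperature entries are thus results for the model, and realizing them would probably require a larger $g_0$ or a smaller $\kappa_i$. Equations~\eqref{exact} and \eqref{order} give the gain that either improvement would bring.

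\begin{thebibliography}{99}
\bibitem{Furusawa} A. Furusawa \emph{et al.}, Science \textbf{282}, 706 (1998).
\bibitem{Kimble} H. J. Kimble, Nature \textbf{453}, 1023 (2008).
\bibitem{GLM} V. Giovannetti, S. Lloyd, and L. Maccone, Nat. Photonics \textbf{5}, 222 (2011).
\bibitem{Ou} Z. Y. Ou, S. F. Pereira, H. J. Kimble, and K. C. Peng, Phys. Rev. Lett. \textbf{68}, 3663 (1992).
\bibitem{Barzanjeh} S. Barzanjeh \emph{et al.}, Nature \textbf{570}, 480 (2019).
\bibitem{Chen} J. Chen, M. Rossi, D. Mason, and A. Schliesser, Nat. Commun. \textbf{11}, 943 (2020).
\bibitem{Lu} Z.-X. Lu, H.-B. Zhu, X. Zuo, and J. Li, Optomagnonic generation of entangled travelling fields with different polarizations, arXiv:2512.10338.
\bibitem{Review} Z.-X. Lu \emph{et al.}, Quantum magnonics: Quantum states generation and applications, arXiv:2607.27771, Sec.~5.6.
\bibitem{Osada} A. Osada \emph{et al.}, Phys. Rev. Lett. \textbf{116}, 223601 (2016).
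\bibitem{Zhang} X. Zhang, N. Zhu, C.-L. Zou, and H. X. Tang, Phys. Rev. Lett. \textbf{117}, 123605 (2016).
\bibitem{Haigh} J. A. Haigh, A. Nunnenkamp, A. J. Ramsay, and A. J. Ferguson, Phys. Rev. Lett. \textbf{117}, 133602 (2016).
\bibitem{Tian} L. Tian, Phys. Rev. Lett. \textbf{110}, 233602 (2013).
\bibitem{WCC} Y.-D. Wang, S. Chesi, and A. A. Clerk, Phys. Rev. A \textbf{91}, 013807 (2015). Internal loss is treated in the supplement of arXiv:1406.7829.
\bibitem{Yan} X.-B. Yan, Z.-J. Deng, X.-D. Tian, and J.-H. Wu, arXiv:1805.05522.
\bibitem{Hofer} S. G. Hofer, W. Wieczorek, M. Aspelmeyer, and K. Hammerer, Phys. Rev. A \textbf{84}, 052327 (2011).
\bibitem{Kuzyk} M. C. Kuzyk, S. J. van Enk, and H. Wang, arXiv:1307.2844.
\bibitem{Vostrosablin} N. Vostrosablin, A. A. Rakhubovsky, and R. Filip, arXiv:1704.01784.
\bibitem{Asjad} M. Asjad, P. Tombesi, and D. Vitali, Phys. Rev. A \textbf{94}, 052312 (2016).
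\bibitem{Harwood} A. Harwood, M. Brunelli, and A. Serafini, arXiv:2011.11585.
\bibitem{Imara} Z. Imara, A. El Allati, A. Belfakir, K. El Anouz, and I. P. Castillo, arXiv:2607.09663.
\bibitem{Massel} F. Massel, Quantum limits on squeezing, arXiv:2604.22500.
\bibitem{LiMikiChen} A. Li, D. Miki, and Y. Chen, Universal bound for entanglement generation, arXiv:2605.26215.
\bibitem{Gardiner} C. W. Gardiner and M. J. Collett, Phys. Rev. A \textbf{31}, 3761 (1985).
\bibitem{Genes} C. Genes, A. Mari, P. Tombesi, and D. Vitali, Phys. Rev. A \textbf{78}, 032316 (2008).
\bibitem{Vidal} G. Vidal and R. F. Werner, Phys. Rev. A \textbf{65}, 032314 (2002).
\bibitem{Combes} J. Combes, J. Kerckhoff, and M. Sarovar, Adv. Phys. X \textbf{2}, 784 (2017).
\bibitem{Helstrom} C. W. Helstrom, \emph{Quantum Detection and Estimation Theory} (Academic, New York, 1976).
\bibitem{Escher} B. M. Escher, R. L. de Matos Filho, and L. Davidovich, Nat. Phys. \textbf{7}, 406 (2011).
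\bibitem{Yadin} B. Yadin \emph{et al.}, Phys. Rev. X \textbf{8}, 041038 (2018).
\bibitem{Fleischhauer} M. Fleischhauer, S. F. Yelin, and M. D. Lukin, Opt. Commun. \textbf{179}, 395 (2000).
\bibitem{Gorshkov} A. V. Gorshkov, A. Andr\'e, M. D. Lukin, and A. S. S{\o}rensen, Phys. Rev. A \textbf{76}, 033804 (2007).
\end{thebibliography}

\end{document}
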